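\documentclass[twocolumn,amsmath,amssymb,prd]{revtex4}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Kerr-Schild Binary Black Hole Initial Data:\\ Existence for All Spins and Kepler's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the extended conformal thin-sandwich equations on a superposed Kerr-Schild background have a locally unique solution with positive lapse, for any two masses and any two Kerr spin vectors, once the separation $d$ is large. The proof treats both the excision conditions of Yo, Cook, Shapiro and Baumgarte and negative-expansion conditions, and it excludes only finitely many excision radii for each hole. We then give background data that account for the boost of each hole and the redshift caused by its companion. For these data the linear momentum can be set to zero and the Komar mass set equal to the ADM mass. The resulting binaries obey Kepler's law, and each hole is stationary up to errors of almost $O(d^{-3/2})$. Such matching is needed: a change of order $1/d$ in the excision boundary values can make the same mass condition select any multiple of the Kepler frequency.
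\end{abstract}
\maketitle

\section{Introduction}

Simulations of merging black holes calibrate the waveform models used to interpret gravitational wave observations. Each simulation starts from a solution of the constraint equations, together with a lapse and a shift. For an inspiral, the holes should be close to equilibrium and their orbit close to circular. If the interiors are to be excised, the lapse should also stay positive across the horizons.

Yo, Cook, Shapiro and Baumgarte \cite{ycsb} (hereafter YCSB) proposed a formalism with these aims. They combined the five thin-sandwich equations \cite{york} with a superposition of Kerr-Schild metrics \cite{mhs}, placed the inner boundaries inside the horizons, and fixed the orbital frequency by equating the Komar and ADM masses \cite{ggb}. They solved the equations numerically for non-spinning holes. Lovelace {\it et al.}~\cite{lopc} reached nearly extremal spins with boosted, attenuated backgrounds and the horizon conditions of Cook and Pfeiffer \cite{cp}. Varma, Scheel and Pfeiffer \cite{vsp} moved the boundaries back inside the horizons by prescribing a negative expansion. Current codes use this approach \cite{mendes}.

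The evidence that these boundary value problems can be solved is numerical. The system has no maximum principle, and it is known to have multiple solutions, with branches that meet at turning points \cite{nonunique}. Existence theorems for black hole data have been obtained by the conformal method \cite{conformal} and by gluing \cite{gluing}. They concern the constraints and do not include the coupled lapse equation, whose well-posedness with horizon conditions was examined numerically in \cite{jal}. We know of no existence theorem for the five equations on a Kerr-Schild binary background.

The choice of the orbit raises a second question. The Komar and ADM masses agree in stationary spacetimes \cite{beig}, and equating them works well in conformally flat computations \cite{caudill}. In the sequence of YCSB, however, the binding energy had a turning point while the angular momentum had none. They listed their inner boundary conditions among the possible causes.

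In this paper we prove existence for all masses and spins at large separation (Theorems \ref{t1} and \ref{t2}). The main obstacle is to invert the linearized equations about a rapidly spinning hole. We do this by analytic continuation in the excision radius, starting from a boundary so large that the problem is flat. Deforming the domain in this way is an old device for elliptic equations \cite{smale}. We then construct data for which the mass condition provably gives the Newtonian circular orbit (Theorem \ref{t3}). We also show that recovering isolated holes at infinite separation does not suffice for this (Theorem \ref{t4}).

Section II sets up the equations, the background data and the boundary conditions. Section III contains the results, and Section IV discusses their scope. The estimates used in the proofs are derived in the Appendices.

\section{Basic Equations}

\subsection{The Thin-Sandwich Equations}

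Let $\alpha$ and $\beta^i$ be the lapse and shift. We write
\[
\gamma_{ij}=\psi^4\tg_{ij},\qquad
K_{ij}=A_{ij}+\tfrac13K\gamma_{ij},\qquad \chi=\alpha\psi ,
\]
with $\partial_t\gamma_{ij}=-2\alpha K_{ij}+2\nabla_{(i}\beta_{j)}$. The conformal Killing operator is $(\LL\beta)^{ij}=2\nabla^{(i}\beta^{j)}-\frac23\gamma^{ij}\nabla_k\beta^k$, and $\Delta_\LL$ denotes its divergence. Tildes refer to $\tg_{ij}$. We require that the conformal class of the metric and $K$ have zero time derivative. Then $A_{ij}=\psi^{-2}\tilde A_{ij}$ with $\tilde A^{ij}=\psi^7(\tilde\LL\beta)^{ij}/2\chi$, and the vacuum equations are $E=0$, where
\begin{align}
E_\psi={}&\tilde\nabla^2\psi-\tfrac18\tilde R\psi-\tfrac1{12}K^2\psi^5+\tfrac18\psi^{-7}|\tilde A|^2,\nonumber\\
E_\chi={}&\tilde\nabla^2\chi-\chi\big(\tfrac18\tilde R+\tfrac5{12}K^2\psi^4+\tfrac78\psi^{-8}|\tilde A|^2\big)\nonumber\\
&-\psi^5\beta^i\partial_iK,\label{xcts}\\
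E_\beta^i={}&\tilde\Delta_\LL\beta^i-(\tilde\LL\beta)^{ij}\partial_j\ln(\chi/\psi^7)-\tfrac43\alpha\tilde\nabla^iK.\nonumber
\end{align}
Every stationary vacuum metric gives a solution, for any choice of $\psi$, if $\partial_t$ is the Killing vector. For constants $p,q>0$, the map
\begin{equation}\label{scale}
(\tg,K,\psi,\chi,\beta)\mapsto(\tg,\,p^{-2}K,\,p\psi,\,q\chi,\,qp^{-3}\beta)
\end{equation}
takes solutions to solutions. It multiplies proper lengths and masses by $p^2$.

\subsection{Kerr-Schild Background Data}

A Kerr hole of mass $M$ and spin $M\vec a$, with $a=|\vec a|\le M$, has the Kerr-Schild fields
\begin{gather}
\gamma_{ij}=\delta_{ij}+2Hl_il_j,\quad \alpha=(1+2H)^{-1/2},\nonumber\\
\beta^i=2H\alpha^2l^i,\quad H=Mr/\Sigma,\label{ks}\\
\vec l=\frac{r\vec x-\vec a\times\vec x+(\vec a\cdot\vec x)\vec a/r}{r^2+a^2}.\nonumber
\end{gather}
Here $r>0$ solves $r^4-(|\vec x|^2-a^2)r^2=(\vec a\cdot\vec x)^2$, and $\Sigma=r^2+(\vec a\cdot\vec x)^2/r^2$. The horizon radius $r_+$ is the larger root of $\Delta_{\rm K}=r^2-2Mr+a^2$.

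We place two holes with parameters $M_A,\vec a_A$ at points $\vec x_A$ a distance $d$ apart. When $A$ labels one hole, $B$ labels the other. From hole $A$ we remove the interior of the spheroid $\cS_A=\{r=r_A\}$. With the fields (\ref{ks}) of each hole marked KS, the reference background is
\[
\tg_{\rm ref}=\gamma_1^{\rm KS}+\gamma_2^{\rm KS}-\delta,\qquad K_{\rm ref}=K_1^{\rm KS}+K_2^{\rm KS}.
\]

\subsection{Outer Boundary Conditions}

We write $\beta=b+\zeta$, where the given vector field $\zeta$ describes the motion of the frame. For a circular orbit,
\begin{equation}\label{zeta}
\vec\zeta=\Omega\,\vec e_z\times\vec x+\vec V
\end{equation}
with constant $\Omega$ and $\vec V$. The unknown is $u=(\psi-1,\chi-1,b)$, and it must decay at infinity. Its reference value is
\[
u_{\rm ref}=(0,\ \alpha_1^{\rm KS}+\alpha_2^{\rm KS}-2,\ \beta_1^{\rm KS}+\beta_2^{\rm KS}).
\]

Let $\rho_A=|\vec x-\vec x_A|$ and $\rho=\min(\rho_1,\rho_2)$. For one hole, $\rho=|\vec x|$. Let $|f|_k(x)$ be the $C^{k,1/2}$ norm of $y\mapsto f(x+\rho(x)y)$ on the part of $|y|\le1/2$ that corresponds to the domain, and set
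\[
\|f\|_{k,\nu}=\sup\rho^\nu|f|_k .
\]
We require $\|u\|_{2,\nu}<\infty$ for a fixed $\nu\in(0,1)$. The symbols $\lesssim$ and $O(\cdot)$ hide constants that may depend on $M_A,\vec a_A,r_A$ and other fixed parameters, but not on $d$.

\subsection{Inner Boundary Conditions}

Let $s^i$ be the unit normal of $\cS_A$ pointing away from the hole, and $\mathcal H$ the mean curvature. The outgoing expansion is $\Theta=\mathcal H+K_{ij}s^is^j-K$. Fix $\kappa\in\{0,1\}$. Conditions of {\it type N} are
\begin{equation}\label{bcN}
\alpha\psi^\kappa=c_1,\quad \Theta=c_2,\quad \beta^i-(\alpha+c_3)s^i=c_4^i .
\end{equation}
These are the negative-expansion conditions, with $\kappa=1$ in \cite{vsp} and $\kappa=0$ in \cite{mendes}. Conditions of {\it type D} are
\begin{equation}\label{bcD}
\alpha=c_1,\quad \beta^i=c_2^i,\quad c_3^i\,\partial_i\ln(\psi^6\alpha^\kappa)=c_4 .
\end{equation}
These include the conditions of YCSB. The two values of $\kappa$ correspond to using the prescribed or the computed lapse in their derivative condition.

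Any configuration $(\psi,\alpha,\beta)$ determines boundary data $c$ that it satisfies. To make them unique, we take $c_4^i$ tangential in type N and $c_3^i=\beta^i$ in type D. The data determined by (\ref{ks}) with $\psi=1$ are called $c_{\rm Kerr}$. On $\cS_A$ we use the $C^{1,1/2}$ norm for quantities in the conditions that contain a derivative, and the $C^{2,1/2}$ norm otherwise. Both are written $\|\cdot\|_\cS$.

We denote by $F(u)$ the residual of (\ref{xcts}) and the inner conditions. Its norm is $\|E\|_{0,2+\nu}$ plus the boundary norms. The distance of a set of data from the reference is
\begin{align}
\eta={}&\|\tg-\tg_{\rm ref}\|_{2,\nu}+\|K-K_{\rm ref}\|_{1,1+\nu}+\|\tilde\LL\zeta\|_{1,1+\nu}\nonumber\\
&+\|\zeta^i\partial_iK\|_{0,2+\nu}+\|\zeta\|_\cS+\|c-c_{\rm Kerr}\|_\cS .\label{eta}
\end{align}

\subsection{Constructing Matched Data for Circular Orbits}
\label{matched}

The mass condition compares energies of order $1/d$. The data must therefore describe each hole correctly to that order. We achieve this in three steps.

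First we change the coordinates of a single hole of mass $m$ in its far field. Let $\vartheta$ be a smooth step function, equal to $0$ below $1$ and to $1$ above $2$. Let $R$ be a large fixed radius. From Kerr-Schild coordinates $(T,\vec X)$, with $X=|\vec X|$, we pass to
\begin{align}
t&=T-2m\,\vartheta(X/R)\ln[(X-2m)/R],\nonumber\\
\vec x&=\vec X+\frac{\vartheta(X/R)}{2X}\Big(\sqrt{X^2-2mX}-X-m\Big)\vec X.\label{coords}
\end{align}
The Jacobian differs from the identity only for $X\ge R$, and there by $O(1/X)$, uniformly in $R$. For $X\ge2R$ this is the transformation from Kerr-Schild to isotropic coordinates for Schwarzschild. The Kerr metric thus equals the isotropic Schwarzschild metric up to $O(|\vec x|^{-2})$.

Second, we boost. Let $M=M_1+M_2$ and $\mu=M_1M_2/M$. We take $\vec x_1=(M_2/M)d\,\vec e_x$, $\vec x_2=-(M_1/M)d\,\vec e_x$, and $\vec v_A=\vec\zeta(\vec x_A)$ with $\zeta$ as in (\ref{zeta}). Define
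\begin{equation}\label{pq}
p_A=1+\frac{M_B}{2d},\quad q_A=1-\frac{M_B}{2d},\quad m_A=\frac{M_A}{p_A^2}.
\end{equation}
Take the Kerr metric with parameters $m_A$ and $\vec a_A/p_A^2$ in the coordinates (\ref{coords}), boost it to velocity $\vec v_A$, and center it at $\vec x_A$. At $t=0$ it has a metric $\gamma_A$, mean curvature $K_A$, lapse $\alpha_A$ and shift $b_A$. We set
\[
\psi_A=1+\vartheta(\rho_A/R)\frac{m_A}{2\rho_A},\quad \tg_A=\psi_A^{-4}\gamma_A,\quad \chi_A=\alpha_A\psi_A .
\]
These fields solve (\ref{xcts}) exactly with $\beta=b_A+v_A$.

Third, we superpose with the weights of (\ref{scale}):
\begin{align}
\tg&=\delta+[1-\vartheta(|\vec x|/2d)]\sum_A(\tg_A-\delta),\nonumber\\
K&=[1-\vartheta(|\vec x|/2d)]\sum_Ap_A^{-2}K_A,\label{free}\\
u_0&=\sum_A\big(p_A(\psi_A-1),\ q_A(\chi_A-1),\ q_Ap_A^{-3}b_A\big).\nonumber
\end{align}
The surfaces $\cS_A$ are unchanged. The boundary data, of either type, are those determined by $u_0$ with $\beta=b_0+\zeta$. We call this choice the {\it matched data}. The factors (\ref{pq}) are the Brill-Lindquist potentials of the companion \cite{bl}; similar rescalings occur in matched asymptotic expansions \cite{alvi}.

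For $|\vec x|\ge4d$ the slice is conformally flat and maximal. In the inertial frame the ADM mass, the Komar mass and the momenta are then
\begin{gather}
M_{\rm ADM}=-\frac1{2\pi}\oint_\infty\partial_i\psi\,dS^i,\nonumber\\
M_{\rm K}=\frac1{4\pi}\oint_\infty\partial_i(\chi-\psi)\,dS^i,\label{masses}\\
P_i=\frac1{8\pi}\oint_\infty\tilde A_{ij}dS^j,\quad
J_i=\frac{\epsilon_{ijk}}{8\pi}\oint_\infty x^j\tilde A^k{}_l\,dS^l.\nonumber
\end{gather}
We fix $\Omega$ by $M_{\rm K}=M_{\rm ADM}$ and, as in \cite{ossokine}, we fix $\vec V$ by $\vec P=0$.

\section{Results}

\subsection{Single Black Holes}

Consider one hole of mass $M$, excised at $r=r_0$. Let $\cL$ be the linearization of $F$ in $u$ at the Kerr solution (\ref{ks}), with $\psi=1$, $\zeta=0$ and $c=c_{\rm Kerr}$. We call $r_0$ {\it exceptional} if $\cL$ is not an isomorphism between the spaces defined above.

\begin{theorem}\label{t1}
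For every $a\le M$, for either type of boundary condition and either value of $\kappa$, only finitely many $r_0\in[3M/4,\infty)$ are exceptional. They do not depend on $\nu$.
\end{theorem}

In particular, there is always an interval of radii just inside the horizon that contains no exceptional one.

{\it Proof.} Let $\phi$, $n$ and $y^i$ be the variations of $\psi$, $\alpha$ and $\beta^i$. In these variables the interior system has principal part $(\nabla^2\phi,\nabla^2n,\Delta_\LL y)$. With $\beta_\perp=\beta^is_i$, the homogeneous type N conditions are
\begin{gather}
n=-\kappa\alpha\phi,\qquad y^i=(n-2\beta_\perp\phi)s^i,\nonumber\\
4\partial_s\phi-2\mathcal H\phi+\frac{(\LL y)_{ss}}{2\alpha}-\frac n\alpha A_{ss}=0.\label{linbc}
\end{gather}
For type D they reduce to $n=0$, $y=0$ and $l^i\partial_i(6\phi+\kappa n/\alpha)=0$. Here we have divided by the positive factor $2H\alpha^2$.

{\it Step 1: ellipticity.} We check the Lopatinski-Shapiro condition. It requires that the homogeneous problem with frozen principal coefficients on a half space $z>0$ have no decaying solution with tangential wave vector $k\neq0$. For type D this is clear, since $l^i\partial_ir=1$.

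For type N, let $f=e^{ik\cdot x-|k|z}$ and $\phi=\phi_0f$. The decaying solution of $\Delta_\LL y=0$ with boundary value $y_0f\,\vec e_z$ is
\[
\vec y=y_0\big(f\,\vec e_z-\tfrac17z\nabla f\big).
\]
At $z=0$ it has $(\LL y)_{zz}=-\frac87|k|y_0f$. The first two conditions in (\ref{linbc}) give $y_0=-(\kappa\alpha+2\beta_\perp)\phi_0$, and the third becomes
\begin{equation}\label{ls}
\tfrac47|k|\,\big(\kappa+2\beta_\perp/\alpha-7\big)\phi_0=0 .
\end{equation}
The problem is therefore elliptic unless $\beta_\perp/\alpha=(7-\kappa)/2$. From (\ref{ks}) and $g^{rr}=\Delta_{\rm K}/\Sigma$ we find
\[
\frac{\alpha^2}{\beta_\perp^2}=1+\frac{\Delta_{\rm K}(\Sigma+2Mr)}{4M^2r^2}.
\]
This is at least $1$ if $\Delta_{\rm K}\ge0$. Otherwise $\Sigma\le r^2+a^2$ shows that it is at least $(r^2+a^2)^2/4M^2r^2$. Hence $\beta_\perp/\alpha\le8/3<3$ for $r_0\ge3M/4$.

By Appendix \ref{appA}, $\cL$ then has closed range and a finite-dimensional kernel. Elements of the kernel decay like $1/\rho$, so the kernel does not depend on $\nu$.

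{\it Step 2: the flat problem.} Take $M=a=0$ and $r_0=1$, so that $\alpha=1$, $\beta=0$ and $\mathcal H=2$. Type D then consists of exterior Dirichlet problems for $n$ and $y$, followed by a Neumann problem for $\phi$. Type N with $\kappa=0$ consists of the same Dirichlet problems, followed by a Robin problem with boundary operator $\partial_r\phi-\phi$. All of these are coercive, so in both cases $\cL$ is an isomorphism.

Now let $\kappa$ vary over $[0,1]$ in type N. By (\ref{ls}) the problem stays elliptic, so its index stays zero. A kernel element has $\phi$ harmonic and $y=-\kappa Y$, where $\Delta_\LL Y=0$ and $Y=\phi\,\vec e_r$ on the unit sphere. Multiplying the last condition in (\ref{linbc}) by $\phi$ and integrating by parts gives
\begin{equation}\label{energy}
4I=\frac\kappa4\int|\LL Y|^2,\qquad I=\int|\nabla\phi|^2+\oint\phi^2 .
\end{equation}
The field $Y$ minimizes $\int|\LL Y|^2$ among decaying fields with its boundary value. We compare it with $\phi\,\vec e_r$. We have $|\LL\vec e_r|^2=8/3r^2$, and the terms of $\LL(\phi\,\vec e_r)$ that contain $\nabla\phi$ have squared norm at most $\frac83|\nabla\phi|^2$. Therefore
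\[
\int|\LL Y|^2\le\frac{16}3\int\Big(|\nabla\phi|^2+\frac{\phi^2}{r^2}\Big)\le\frac{16}3I .
\]
The last step uses $\int\phi^2/r^2=(2\ell+1)^{-1}\oint\phi^2$ for each multipole. With (\ref{energy}) this forces $I=0$. Then $n$ and $y$ have zero boundary values and vanish as well. So the flat operator is an isomorphism in all cases.

{\it Step 3: continuation.} Put $\lambda=1/r_0$. After a dilation, the problem is that of a hole with parameters $(\lambda M,\lambda\vec a)$ excised at $r=1$. Stretching the two directions orthogonal to $\vec a$ by $(1+\lambda^2a^2)^{1/2}$ maps the exterior of the unit ball onto this domain. We obtain operators $\cL_\lambda$ between fixed Banach spaces, for $0\le\lambda\le4/(3M)$.

The quadratic equation for $r^2$ has discriminant $\Sigma^2\ge r^4$, and $r\gtrsim|\vec x|$ on the domain. Hence $r/|\vec x|$, $\vec l$ and $|\vec x|H$ are real analytic functions of $(\lambda,1/|\vec x|,\vec x/|\vec x|)$ on the compact set $[0,4/(3M)]\times[0,1]\times S^2$. It follows that $\cL_\lambda$ extends holomorphically, in operator norm, to a complex neighborhood of the interval.

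By Step 2, $\cL_0$ is invertible. By Step 1 and continuity of the index, every $\cL_\lambda$ on the interval is Fredholm of index zero, and the same holds in a small connected neighborhood. The analytic Fredholm theorem \cite{gs} states that a holomorphic Fredholm family on a connected open set, if invertible at one point, is invertible outside a discrete subset. Only finitely many points of that subset lie in the compact interval. $\square$

Some lower bound on $r_0$ is necessary for type N. For Schwarzschild $\beta_\perp/\alpha=2M/r_0$, so by (\ref{ls}) the conditions with $\kappa=1$ are not elliptic at $r_0=2M/3$.

\subsection{Binary Black Holes}

\begin{theorem}\label{t2}
Let $M_A>0$ and $|\vec a_A|\le M_A$, and let $r_A\ge3M_A/4$ be non-exceptional. There are positive constants $d_0,\eta_0,\epsilon_0,C$ with the following property. If $d\ge d_0$ and $\eta\le\eta_0$, then $F(u)=0$ has exactly one solution in the ball $\|u-u_{\rm ref}\|_{2,\nu}\le\epsilon_0$. It depends continuously on the data, has $\psi,\alpha\ge1/C$, and satisfies
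\begin{align}
\|u-u_{\rm ref}\|_{2,\nu}&\le C(\eta+1/d),\nonumber\\
\|u-u'\|_{2,\nu}&\le C\|F(u')\|\label{stab}
\end{align}
for every $u'$ in the ball. If $|\vec a_A|<M_A$ and $\cS_A$ lies inside the Kerr horizon, then $\cS_A$ is enclosed by a marginally outer trapped surface whose area is within $C(\eta+1/d)$ of the Kerr value.
\end{theorem}

{\it Proof.} Treat $\tilde\LL\zeta$ and $\zeta^i\partial_iK$ as independent data. Rescale each ball of radius $\rho/2$ to unit size. Then $\rho^2E$ is one fixed smooth function of
\[
\tg,\ \ \rho K,\ \ \psi,\ \ \chi,\ \ b,\ \ \rho\,\tilde\LL\zeta,\ \ \rho^2\zeta^i\partial_iK
\]
and their derivatives, as long as $\tg,\psi,\chi$ stay positive. Consequently $F$ has first and second derivatives, with respect to $u$ and the data, that are bounded uniformly in $d$ near the reference.

At the reference, $E$ vanishes if either hole is removed. Hence $\rho^2|E|_0\lesssim1/(\rho_1\rho_2)\lesssim1/(\rho d)$. The boundary residual is also $O(1/d)$. For general data it follows that $\|F(u_{\rm ref})\|\lesssim\eta+1/d$.

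Let $\cL$ now be the linearization at the reference. By Lemma \ref{l1} of Appendix \ref{appA}, $\cL^{-1}$ exists and is bounded uniformly for large $d$. For small $\epsilon_0$ and $\eta_0$, the map $u\mapsto u-\cL^{-1}F(u)$ has Lipschitz constant $1/2$ on the ball. After decreasing $\eta_0$ and increasing $d_0$, it maps the ball into itself. The contraction principle gives existence, uniqueness, continuity and (\ref{stab}). Positivity follows from that of the reference fields. The last statement is proved in Appendix \ref{appB}. $\square$

The theorem applies to two established constructions.

The first is that of YCSB, with background holes at rest, $\vec V=0$, and the outer conditions placed at infinity. Their background is the reference one, and their boundary data are within $O(1/d)$ of $c_{\rm Kerr}$. The $1/\rho$ part of each Kerr-Schild metric is spherically symmetric about its own center. So $\tilde\LL\zeta=O(\Omega d\rho^{-2})$ and $\zeta^i\partial_iK=O(\Omega d\rho^{-3})$, and $\eta\lesssim|\Omega|d+1/d$. Solutions exist whenever $|\Omega|d$ and $1/d$ are small, now for arbitrary masses and spins.

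The second has boosted backgrounds multiplied by Gaussians of width proportional to $d$, type N conditions, and an additional radial term in $\zeta$ \cite{vsp}. Let $v$ bound the boost velocities and $|\zeta|$ on $\rho\le d$. We take the tangential shift on $\cS_A$ within $O(v+1/d)$ of its Kerr value. A diffeomorphism supported near the holes removes the Lorentz contraction of the excision surfaces, and then $\eta\lesssim v+d^{\nu-1}$. This covers eccentric and slow hyperbolic orbits as well as circular ones.

\subsection{An Inspiral Sequence}

We now use the matched data of Section \ref{matched}, under the hypotheses of Theorem \ref{t2} on $M_A,\vec a_A,r_A$. Let $\vec S_A=M_A\vec a_A$. Fix $\nu\in(0,1/2)$ and $N\ge2$, and restrict the parameters to
\begin{equation}\label{range}
0\le\Omega,\qquad\Omega^2d^3\le NM,\qquad|V_i|\le M/d .
\end{equation}

\begin{theorem}\label{t3}
Fix $R$ sufficiently large. For all large $d$ and all $(\Omega,\vec V)$ in (\ref{range}), Theorem \ref{t2} applies to the matched data, and its solution has the following properties.

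(i) On any fixed bounded neighborhood of $\cS_A$, the fields are within $O(d^{\nu-3/2})$ of a stationary Kerr solution with mass $M_A$ and spin $\vec S_A$. There, $\partial_t\gamma_{ij}$ and $\partial_tK_{ij}$ are $O(d^{\nu-3/2})$ in the corotating frame. The area of the marginally outer trapped surface of Theorem \ref{t2} has the same accuracy.

(ii) The global quantities are
\begin{align}
M_{\rm ADM}&=M+\tfrac12\mu\Omega^2d^2-\frac{\mu M}d+O(d^{\nu-3/2}),\nonumber\\
M_{\rm K}-M_{\rm ADM}&=\mu\Omega^2d^2-\frac{\mu M}d+O(d^{\nu-3/2}),\label{virial}\\
\vec P&=M\vec V+O(d^{\nu-3/2}),\nonumber\\
\vec J&=\mu\Omega d^2\vec e_z+\vec S_1+\vec S_2+O(d^{\nu-1/2}).\nonumber
\end{align}

(iii) There is a choice of $(\Omega,\vec V)$ with $M_{\rm K}=M_{\rm ADM}$ and $\vec P=0$. Every such choice in (\ref{range}) satisfies
\begin{align}
\Omega^2d^3&=M\,[1+O(d^{\nu-1/2})],\label{kepler}\\
M_{\rm ADM}-M&=-\tfrac12\mu(M\Omega)^{2/3}[1+O(d^{\nu-1/2})].\nonumber
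\end{align}
\end{theorem}

{\it Proof.} Write $\eps=d^{-3/2}$, and let $\nu'$ be either $\nu$ or $3/4$. For the weight $\nu'$, both $\eta$ and $\|u_0-u_{\rm ref}\|_{2,\nu'}$ are at most $C'R^{\nu'-1}+o(1)$ as $d\to\infty$, with $C'$ independent of $R$. Indeed, the coordinate change and $\psi_A$ alter the fields by $O(1/\rho)$ only where $\rho\gtrsim R$, and all other changes tend to zero with $1/d$. We fix $R$ so that, for both weights, Theorem \ref{t2} applies and $u_0$ lies within $\epsilon_0/2$ of $u_{\rm ref}$.

The boundary residual of $u_0$ is zero by construction. Appendix \ref{appC} shows that $\|F(u_0)\|\lesssim\eps d^{\nu'}$. By (\ref{stab}),
\begin{equation}\label{err}
|u-u_0|_2\lesssim\eps\,(d/\rho)^{\nu'},\qquad\nu'\in\{\nu,3/4\}.
\end{equation}
The two weights give the same solution, because the one for $3/4$ lies in the uniqueness ball for $\nu$.

By (\ref{match}) below, near $\cS_A$ the background and $u_0$ are within $O(\eps)$ of hole $A$ rescaled by (\ref{scale}). This is an exact stationary solution of mass $p_A^2m_A=M_A$. The time derivatives in (i) involve at most two derivatives of $\gamma_{ij},\alpha,\beta^i$ and one of $K$. So (\ref{err}) and Appendix \ref{appB} give (i).

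Appendix \ref{appD} shows that, up to errors $O(\eps d^\nu)$,
\begin{align}
M_{\rm ADM}&=\sum_Ap_Am_A\big(1+\tfrac12v_A^2\big),\label{sums}\\
M_{\rm K}&=\sum_Am_A\big(1+\tfrac32v_A^2\big),\qquad\vec P=\sum_Am_A\vec v_A ,\nonumber
\end{align}
and that $\vec J=\sum_A(m_A\vec x_A\times\vec v_A+\vec S_A)+O(\eps d^{1+\nu})$. We insert (\ref{pq}) and use $\sum M_A\vec x_A=0$ and $\sum M_Av_A^2=\mu\Omega^2d^2+MV^2$. This gives (ii).

The errors in the first three lines of (\ref{virial}) are $o(1/d)$. Consider the box $M/2\le\Omega^2d^3\le2M$, $|V_i|\le M/d$. For large $d$, the function $M_{\rm K}-M_{\rm ADM}$ has opposite signs on the two $\Omega$ faces, and $P_i$ has opposite signs on the two $V_i$ faces. These four functions are continuous, so they have a common zero by the Poincar\'e-Miranda theorem. Equations (\ref{kepler}) follow from (\ref{virial}). $\square$

The next result shows why the boundary data have to be matched through order $1/d$.

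\begin{theorem}\label{t4}
Let $\vec a_1=0$, $\Lambda>0$ and $N\ge\max(2,2\Lambda)$. The matched boundary data can be changed by $O(1/d)$, with $\tg$ and $K$ unchanged, so that the following holds for large $d$. Solutions with $M_{\rm K}=M_{\rm ADM}$ and $\vec P=0$ still exist in (\ref{range}), and they satisfy $\Omega^2d^3\to\Lambda M$.
\end{theorem}

{\it Proof.} Consider hole 1 at rest, with mass $M_1$, in the coordinates (\ref{coords}). For fixed $\gamma_{ij}$ and $K_{ij}$, the lapse and shift are restricted only by the linear equations
\[
(\LL\beta)^{ij}=2\alpha A^{ij},\qquad\nabla^2\alpha=\alpha K_{ij}K^{ij}+\beta^i\partial_iK .
\]
For spherically symmetric fields these form a regular system of ordinary differential equations. In the isotropic region it has the solution $(n,y)=(\mu M/(\rho_1\psi_1),0)$. We continue this solution inward across $\cS_1$ and set $z=(0,\psi_1n,y)$. Adding a small multiple of $z$ to the unknowns of this hole gives another exact solution of (\ref{xcts}).

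Now add $(\Lambda-1)z/d$ both to $u_0$ and to the rescaled hole $\hat w_1$ of Appendix \ref{appC}, and take the boundary data from the new $u_0$. The configuration $\hat w_1$ differs from the hole at rest by $O(d^{-1/2})$. Its new residual is therefore $O(\eps)$ on bounded sets. In the isotropic region $z$ is harmonic and, because $\vec a_1=0$, we have $|\hat\omega_1|\lesssim d^{-1/2}/\rho_1$. By (\ref{Qlip}) the residual there is $O(\eps\rho_1^{-4})$.

This residual is small enough, in both the weighted and the $L^1$ norm, to be absorbed in the errors of Appendices \ref{appC} and \ref{appD}. Near hole 2 the addition is $O(d^{-2})$, so (\ref{match}) still holds. The only change in the fluxes is an extra $-4\pi(\Lambda-1)\mu M/d$ in that of $\cJ_\chi$. Hence
\[
M_{\rm K}-M_{\rm ADM}=\mu\Omega^2d^2-\Lambda\mu M/d+O(d^{\nu-3/2}).
\]
We conclude as before, using the box $\Lambda M/2\le\Omega^2d^3\le2\Lambda M$. $\square$

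\section{Discussion}

We have shown that Kerr-Schild thin-sandwich data exist for widely separated holes with arbitrary masses and spins. With the matched background, they form a sequence along which the horizon areas are constant to within $O(d^{\nu-3/2})$. Its frequency, binding energy and angular momentum have the correct Newtonian limits. The additional ingredients are explicit, so they can be added to an existing solver.

Theorem \ref{t4} bears on the design of excision conditions. All of its data sets reduce to the same isolated holes as $d\to\infty$, yet the mass condition selects a different orbit for each. The boundary values $\alpha_A\alpha_B$ and $\alpha_A\beta_B+\alpha_B\beta_A$ of YCSB contain terms of exactly the order that matters. This may have contributed to the behavior of their angular momentum curve, but we have not computed the limit of $\Omega^2d^3$ for their scheme.

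The results have several limitations. The separation $d_0$ is not explicit, so nothing is proved about the innermost stable circular orbit or about the subsequent evolution. Uniqueness is local, and we have not shown that the marginally outer trapped surfaces are outermost. We have also not located the exceptional radii, if there are any. In particular, the horizon conditions of \cite{cp,lopc} are covered only when $r_+$ itself is not exceptional. Finally, Refs.~\cite{vsp,mendes} prescribe a rigid rotation for the tangential shift. Inside the horizon of a spinning hole this differs from the Kerr value used here by $O(r_+-r_A)$.

\appendix

\section{Elliptic Estimates}
\label{appA}

Let $L_0=(\Delta,\Delta,\Delta_\LL)$ be the flat operator. Its fundamental solution is homogeneous of degree $-1$. The convolution of $|\vec x|^{-1}$ with $(1+|\vec x|)^{-2-\nu}$ is $O((1+|\vec x|)^{-\nu})$. Its convolution with $(1+|\vec x|)^{-3-\nu}$ is $O((1+|\vec x|)^{-1})$. Since $(1+\rho)^{-s}\le\sum_A(1+\rho_A)^{-s}$, the same bounds hold for two centers, uniformly in $d$.

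Let $L$ be the interior part of $\cL$, for one hole or two. It satisfies $|(L-L_0)u|_0\lesssim\rho^{-3}|u|_2$. Let $\tau$ vanish near the excision surfaces and equal $1$ outside fixed neighborhoods of them. Then $L_0(\tau u)-\tau Lu$ is bounded by a constant times $\rho^{-3-\nu}\|u\|_{2,\nu}$. A decaying field is the flat potential of its image under $L_0$. With interior Schauder estimates we obtain $\tau u=u'+u''$, where
\begin{equation}\label{split}
\|u'\|_{2,\nu}\lesssim\|Lu\|_{0,2+\nu},\qquad\|u''\|_{2,1}\lesssim\|u\|_{2,\nu}.
\end{equation}
In particular, kernel elements decay like $1/\rho$.

Under the Lopatinski-Shapiro condition, the Schauder estimates of \cite{adn} give $\|u\|_{2,\nu}\lesssim\|\cL u\|+\sup\rho^\nu|u|$. By (\ref{split}), the supremum over $\rho\ge\rho_*$ is bounded by a constant times $\|\cL u\|+\rho_*^{\nu-1}\|u\|_{2,\nu}$. For large fixed $\rho_*$ the last term can be absorbed, so
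\[
\|u\|_{2,\nu}\lesssim\|\cL u\|+\sup_{\rho\le\rho_*}|u| .
\]
By compactness, $\cL$ has closed range and a finite-dimensional kernel.

\begin{lemma}\label{l1}
If the single-hole operators $\cL_1$ and $\cL_2$ are invertible, then for large $d$ the binary operator $\cL$ is invertible, with $\|\cL^{-1}\|\lesssim1$.
\end{lemma}

{\it Proof.} The interior parts satisfy
\begin{equation}\label{diff}
|(L-L_A)u|_0\lesssim\rho^{-2}\rho_B^{-1}|u|_2 ,
\end{equation}
and the boundary operators on $\cS_A$ differ by $O(1/d)$.

Let $\tau_A=1-\vartheta(4\rho_A/d)$. By (\ref{split}), the weighted norm of $u$ on $\rho\ge d/8$ is bounded by a constant times
\[
\|\cL u\|+d^{\nu-1}\|u\|_{2,\nu}.
\]
This expression therefore also bounds $(1-\tau_1-\tau_2)u$ and the commutators $[L,\tau_A]u$. By (\ref{diff}) it bounds $\cL_A(\tau_Au)$, and hence $\tau_Au$. Adding the three pieces and absorbing the small term gives $\|u\|_{2,\nu}\lesssim\|\cL u\|$.

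For surjectivity, split an interior source as $f_1+f_2$ with a partition of unity depending on $\rho_1/\rho_2$, so that $f_A$ is supported in $\rho_A\le2\rho_B$. Let $u_A$ solve the single-hole problem with source $f_A$ and the given boundary source on $\cS_A$. For sources of unit norm, $|u_A|_2\lesssim\rho_A^{-\nu}$. We have $\rho_B^{-1}\rho_A^{-\nu}\lesssim d^{-\nu}\rho^{-\nu}$, and $u_A$ is $O(d^{-\nu})$ near $\cS_B$. So by (\ref{diff}), $\cL(u_1+u_2)$ reproduces the sources up to an error of norm $O(d^{-\nu})$. A Neumann series completes the proof. $\square$

\section{The Horizons}
\label{appB}

In a Kerr-Schild slice, the surface $r={\rm const}$ has area element $\Xi^{1/2}\sin\theta\,d\theta\,d\varphi$, where
\[
\Xi=(r^2+a^2)^2-\Delta_{\rm K}a^2\sin^2\theta,\qquad\partial_r\Xi>0 .
\]
The outgoing null normal has $r$ component $s^r-\beta^r/\alpha$. Its other components lie along the two Killing vectors and do not contribute to the expansion. Since $(s^r)^2-(\beta^r/\alpha)^2=\Delta_{\rm K}/\Sigma$,
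\[
\Theta=\frac{\Delta_{\rm K}}{\Sigma\,(s^r+\beta^r/\alpha)}\,\frac{\partial_r\Xi}{2\Xi}.
\]
For $a<M$ this gives $\partial_r\Theta>0$ at $r_+$.

The linearization of $\Theta$ under normal displacements of the horizon thus maps a positive function to a positive function. By the maximum principle it is invertible \cite{ams}. We apply the implicit function theorem to graphs of class $W^{2,4}$ over the horizon. For data close to Kerr in $C^{2,1/2}\times C^{1,1/2}$, it gives a nearby surface with $\Theta=0$, whose area depends on the data in a Lipschitz manner. This proves the last statement of Theorem \ref{t2}.

For Theorem \ref{t3} we compare instead with the boosted and rescaled Kerr slice, which lies in the same small neighborhood. Its horizon section has exactly the Kerr area for $M_A$ and $\vec a_A$.

\section{The Residual of the Matched Data}
\label{appC}

Let $h=\tg-\delta$. We describe a configuration by $w=(h,K,u)$, and call $\omega=(h,K,b)$ the part of $w$ that omits $\psi$ and $\chi$. The local norms $|w|$ and $|\omega|$ use $\rho|K|_1$ for $K$ and $|\cdot|_2$ for the other fields.

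For a Euclidean Killing field $\zeta$, the part of $E$ linear in $w$ is a flat divergence. We write $E=\operatorname{div}\cJ+Q$, with
\begin{align}
\cJ_\psi^i&=\partial_i\psi-\tfrac18(\partial_jh_{ij}-\partial_ih_{jj}),\nonumber\\
\cJ_\chi^i&=\partial_i\chi-\tfrac18(\partial_jh_{ij}-\partial_ih_{jj})-\zeta^iK,\label{currents}\\
\cJ_\beta^{ij}&=(\LL b)_{ij}+(\pounds_\zeta h)^{\rm TF}_{ij}-\tfrac43K\delta_{ij}.\nonumber
\end{align}
Here $\LL$ and the trace-free part are Euclidean.

The remainder $Q$ is at least quadratic in $w$. It vanishes when $\omega=0$, whatever $\psi$ and $\chi$ are. It involves $\zeta$ only where $h$ or $K$ is nonzero, and there $\zeta$ is bounded. Hence $\rho^2|Q|_0\lesssim|w||\omega|$. For two configurations, with $W=|w|+|w'|$,
\begin{align}
&\rho^2|Q(w;\zeta)-Q(w';\zeta')|_0\lesssim W|\omega-\omega'|\nonumber\\
&\qquad+(|\omega|+|\omega'|)\big(|w-w'|+W|\zeta-\zeta'|_2\big).\label{Qlip}
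\end{align}

Let $w_A$ be the boosted hole of Section \ref{matched}. Let $\hat w_A$ be its image under (\ref{scale}) with $p=p_A$ and $q=q_A$, which is an exact solution for $\hat\zeta_A=q_Ap_A^{-3}v_A$. Let $w_0$ be the configuration (\ref{free}). By (\ref{coords}) and $|\vec v_A|\lesssim d^{-1/2}$, the quantities
\[
\omega_A,\qquad\psi_A-1-\frac{m_A}{2\rho_A},\qquad\chi_A-1+\frac{m_A}{2\rho_A}
\]
are all bounded in local norm by a constant times $\sigma(\rho_A)$, where
\[
\sigma(\rho)=\rho^{-2}+d^{-1/2}\rho^{-1}.
\]
Note that $\sigma(d)\lesssim\eps$.

Consider first the region $\rho_A\le d/2$. There
\begin{align*}
\psi_0-p_A\psi_A&=\frac{M_B}2\Big(\frac1{\rho_B}-\frac1d\Big)+O(\eps),\\
\chi_0-q_A\chi_A&=-\frac{M_B}2\Big(\frac1{\rho_B}-\frac1d\Big)+O(\eps).
\end{align*}
The explicit terms are harmonic and of size $\rho/d^2$. Thus
\begin{gather}
|w_0-\hat w_A|\lesssim\eps+\rho/d^2,\qquad|\omega_0-\hat\omega_A|\lesssim\eps,\nonumber\\
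|\zeta-\hat\zeta_A|_2\lesssim\eps\rho .\label{match}
\end{gather}
Both configurations have $|w|\lesssim1/\rho$ and $|\omega|\lesssim\sigma$. Since $\sigma\rho/d^2\lesssim\eps/\rho$ in this region, (\ref{Qlip}) gives
\begin{equation}\label{Qnear}
|Q(w_0;\zeta)-Q(\hat w_A;\hat\zeta_A)|_0\lesssim\eps\rho^{-3}.
\end{equation}
The harmonic terms drop out of $\operatorname{div}\cJ$, so the two divergences differ by $O(\eps\rho^{-2})$. As $\hat w_A$ is exact, $|E(w_0)|_0\lesssim\eps\rho^{-2}$.

In the region $\rho\ge d/2$, the configuration $w_0$ consists of harmonic $\psi$ and $\chi$ plus terms of size $\sigma\lesssim d^{-1/2}/\rho$. This remains true where the cutoff in (\ref{free}) acts. Hence
\begin{equation}\label{Qfar}
|Q(w_0)|_0\lesssim d^{-1/2}\rho^{-4},\qquad|E(w_0)|_0\lesssim d^{-1/2}\rho^{-3}.
\end{equation}
The two regions together give $\|F(u_0)\|\lesssim\eps d^{\nu'}$ for any weight $\nu'\in(0,1)$.

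\section{The Mass and Momentum Integrals}
\label{appD}

\subsection{One boosted hole}

Let $\Gamma=(1-v^2)^{-1/2}$ and
\[
U=m\,[\,|\vec x|^2+\Gamma^2(\vec v\cdot\vec x)^2]^{-1/2}.
\]
Up to $O(|\vec x|^{-2})$, the boosted isotropic metric has
\begin{gather*}
\alpha=1-(2\Gamma^2-1)U,\qquad b_i=-4\Gamma^2v_iU,\\
\gamma_{ij}=\delta_{ij}+2U(\delta_{ij}+2\Gamma^2v_iv_j).
\end{gather*}
It follows that $K=-\vec v\cdot\nabla U+O(v^3/|\vec x|^2)$ at leading order in $1/|\vec x|$.

To linear order, $-8\cJ_\psi$ is the ADM energy integrand and $\cJ_\beta^{ij}=2(K_{ij}-K\delta_{ij})$. Their fluxes at infinity are therefore $\oint\cJ_\psi=-2\pi\Gamma m$ and $\oint\cJ_\beta=16\pi\Gamma m\vec v$. To the same order, $\cJ_\chi-\cJ_\psi=\nabla\alpha-\vec vK$. The angular mean of $|\vec x|U$ is $m[1-v^2/6+O(v^4)]$, so
\begin{align*}
\frac1{4\pi}\oint(\cJ_\chi-\cJ_\psi)&=m\big(1+2v^2-\tfrac16v^2-\tfrac13v^2\big)+O(v^4)\\
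&=m\big(1+\tfrac32v^2\big)+O(v^4).
\end{align*}

Since $|Q(w_A)|\lesssim\rho_A^{-3}\sigma$, the same values hold on the sphere $\rho_A=d/2$ up to $O(\eps)$. On that sphere, the currents of $\hat w_A$ differ from $(p_A\cJ_\psi,q_A\cJ_\chi,\cJ_\beta)$ evaluated on $w_A$ by $O(\sigma/d^2)$. This changes the fluxes by another $O(\eps)$.

\subsection{The binary}

Let $w$ be the exact solution and $e=u-u_0$. By (\ref{Qlip}) and both cases of (\ref{err}),
\begin{align}
|Q(w)-Q(w_0)|&\lesssim\rho^{-3}|e|_2+\rho^{-2}|e|_2^2\nonumber\\
&\lesssim\eps d^\nu\rho^{-3-\nu}+\eps\rho^{-7/2}.\label{Qerr}
\end{align}
So $Q(w)$ is integrable, and $u=O(1/\rho)$ by the potential estimates of Appendix \ref{appA}. The fluxes of $\cJ(w)$ at infinity therefore exist and give the masses and the linear momentum in (\ref{masses}). Each equals a boundary flux minus an integral of $Q(w)$, so it depends continuously on $(\Omega,\vec V)$.

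We apply the divergence theorem to $w$ on the whole domain, and to $\hat w_A$ on $\rho_A\le d/2$. On $\cS_A$ the two currents differ by $O(\eps d^\nu)$, by (\ref{err}) and (\ref{match}). The volume integrals differ by $O(\eps\ln d)+O(\eps)+O(\eps d^\nu)$, by (\ref{Qnear}), (\ref{Qfar}) and (\ref{Qerr}). Hence
\begin{equation}\label{balance}
\oint_\infty\cJ(w)=\sum_A\oint_{\rho_A=d/2}\cJ(\hat w_A)+O(\eps d^\nu).
\end{equation}
Inserting the single-hole fluxes gives $M_{\rm ADM}$ and $\vec P$ in (\ref{sums}). For the Komar mass it gives
\[
M_{\rm K}=\sum_A\frac{m_A}2\Big[q_A\big(1+\tfrac52v_A^2\big)+p_A\big(1+\tfrac12v_A^2\big)\Big]+O(\eps d^\nu).
\]
This is the value in (\ref{sums}), because $p_A+q_A=2$ and $v_A^2/d=O(d^{-2})$.

\subsection{Angular momentum}

Let $\xi$ be a Euclidean rotation field about the origin. For $|\vec x|\ge4d$ the momentum constraint reads $\partial_j\tilde A^{ij}=0$, so $\vec J$ can be evaluated on $|\vec x|=5d$. There $2\tilde A=(\psi^7/\chi)\cJ_\beta$, with $\psi^7/\chi=1+O(1/d)$ and $\cJ_\beta=O(\eps/d)$. Replacing $2\tilde A$ by $\cJ_\beta$ therefore changes the flux by $O(\eps d)$.

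Because $\cJ_\beta$ is symmetric, $\operatorname{div}(\cJ_\beta\xi)=-\xi\cdot Q_\beta$. We repeat the argument for (\ref{balance}) inside $|\vec x|=5d$, where $|\xi|\lesssim d$. Up to $O(\eps d^{1+\nu})$, the component of $16\pi\vec J$ belonging to $\xi$ is the sum of the fluxes of $\cJ_\beta(w_A)\xi$ through the spheres $\rho_A=d/2$.

We split $\xi$ into the constant $\xi(\vec x_A)$ and a rotation about $\vec x_A$. The constant contributes $m_A\vec x_A\times\vec v_A+O(\eps d)$ to $\vec J$. For the rotation, the leading $1/\rho_A$ fields give a current that is odd under reflection through $\vec x_A$, and they contribute nothing. The rest of the current differs from its value at $\vec v_A=0$ by $O(d^{-1/2}\rho_A^{-3})$, which contributes $O(d^{-1/2})$. At $\vec v_A=0$ the integral gives the Kerr angular momentum $\vec S_A/p_A^4$ up to $O(1/d)$. This proves the formula for $\vec J$ stated after (\ref{sums}).

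\end{document}
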